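# Replicating the true impacted payoff under stochastic liquidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Roch's model of stochastic liquidity, the hedge of an option changes the price at which the option is settled. Roch replicated a surrogate payoff, in which this feedback is computed from the frictionless hedge. We solve the problem with the true payoff, for every Lipschitz claim and with no smallness condition on the notional, the impact or the maturity. The stock position stays in any prescribed compact interval containing zero and the slopes of the payoff. Under that position limit, our hedge is the unique cheapest superhedge, and its cost is the least cost of approximate replication. The main tool is a global well-posedness theorem for a class of forward–backward SDEs whose forward diffusion depends on the backward integrand.

## 1. Previous results and what is new

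In the model of Roch [14], a stock with unaffected price $S$ is traded on a linear supply curve with random slope $M$. A fraction $\lambda$ of each trade's impact is permanent. Put $N=\lambda M$. A hedger who holds $X_t$ shares, starting and ending with none, leaves the price at $S_T-2\int_0^T X\,dN$. To replicate a cash-settled claim $h$, his terminal wealth must satisfy

$$Y_T=h\Big(S_T-2\int_0^T X\,dN\Big).\tag{1}$$

Both sides depend on $X$.

**Known results.** Roch calls (1) the "true replication problem" and replaces it by an easier one. His main theorem [14, Theorem 3.4] concerns the fixed random variable $xh(S_T-2x\int\hat X\,dN)$, where $h$ is Lipschitz and $\hat X$ is the frictionless delta. It shows that this variable is an $L^1$-limit of terminal wealths. The initial capitals depend on truncation parameters and are not shown to converge. The error caused by the substitution is estimated as $x\to0$, at fixed truncation [14, Proposition 4.2]. For $\lambda=0$ there is no feedback, and approximate replication goes back to Çetin, Jarrow and Protter [7]. I know of no solution of (1) for diffusive $M$.

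Feedback has been treated in other models, whose impact coefficient has no exogenous noise.

- Bouchard, Loeper and Zou [3] take impact to be a function of the price. They characterize the superhedging price as a viscosity solution and obtain a perfect hedge when the pricing equation has a smooth solution.
- Becherer and Bilarev [2] derive pricing equations for transient multiplicative impact.
- Itkin and Sánchez-Betancourt [10] take constant impact and fix the payoff before liquidation. In continuous time they prove exact replication of monotone convex Lipschitz payoffs under midpoint execution costs.

Equation (1) is a coupled forward–backward SDE (FBSDE) whose forward diffusion depends on the backward integrand. For such equations, contraction arguments require small coupling even on short intervals. The global non-Markovian theory of Ma, Wu, Zhang and Zhang [13] treats one-dimensional noise. Our argument uses two orthogonal noises in an essential way.

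**New results.** Theorem 1 solves (1), proves minimality and uniqueness, and gives approximate replication of the true payoff from one fixed, optimal initial capital. Volatility and liquidity may be non-Markovian and unbounded, and $h$ need not be smooth, monotone or convex. Theorem 2 is the underlying FBSDE result.

## 2. Setting and main theorem

Let $B=(B^1,B')$ be a $(1+d)$-dimensional Brownian motion on $[0,T]$ under $Q$. Let $\mathbb F$ and $\mathbb G$ be the augmented filtrations of $B$ and $B'$. The stock, the impact coefficient and $d$ further hedging instruments satisfy

$$dS=S(\sigma\,dB^1+\nu\cdot dB'),\qquad dN=\mu\,dt+\zeta\cdot dB',\qquad dG=\psi\,dB'.$$

**Assumptions.** The processes $\sigma,\nu,\mu,\zeta,\psi$ are continuous and $\mathbb G$-adapted. We have $S_0>0$ and $\sigma>0$, the matrix $\psi_t$ is invertible, and $G$ is a martingale. Finally,

$$E\int_0^T(\mu^2+|\zeta|^2)\,dt<\infty.\tag{2}$$

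Roch's model has this form with $d=2$ and $G$ a pair of variance swaps [14, Proposition 3.1]. Only (2) is additional. There $M=\varepsilon\Gamma(U)$ for a diffusion $U$ with coefficients of linear growth. Thus (2) holds whenever $\Gamma'$ and $\Gamma''$ have polynomial growth, which includes his examples $\Gamma(u)=u$ and $\Gamma(u)=u^2$. We impose no sign condition on $\mu$, and $S$ may be a strict local martingale.

A *strategy* is a triple $(y,X,\chi)$, with $y\in\mathbb R$ and $X,\chi$ predictable and a.s. square integrable in time. Set

$$\Pi=\int X\,dS+\int\chi\cdot dG,\qquad Y=y+\Pi-\int X^2dN,\qquad I=-2\int X\,dN.\tag{3}$$

We call a strategy:

- *$J$-valued* if $X\in J$, $dt\otimes dQ$-a.e.;
- *admissible* if $\Pi$ is a supermartingale, which for bounded $X$ holds whenever $Y$ is bounded below;
- a *superhedge* if $Y_T\ge h(S_T+I_T)$;
- *smooth* if $X$ and $\chi$ are bounded, continuous, of finite variation, and vanish at $0$ and $T$.

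A smooth strategy is self-financing in the sense of [14], with terminal cash $Y_T$ and terminal quoted price $S_T+I_T$; see [14, Proposition 2.2 and §3]. Other semimartingale strategies pay additional nonnegative quadratic-variation costs, so the lower bounds below also apply when those costs are charged.

**Theorem 1.** *Let $h:\mathbb R\to\mathbb R$ be Lipschitz. Let $J=[\ell_-,\ell_+]$ be any compact interval containing $0$ and all difference quotients of $h$. There is a $J$-valued strategy $(y^*,X^*,\chi^*)$ with the following properties.*

**(a)** *$\Pi^*$ is a martingale, and $Y_T^*=h(S_T+I_T^*)$ almost surely.*

**(b)** *Every admissible $J$-valued superhedge has $y\ge y^*$. If $y=y^*$, then $(X,\chi)=(X^*,\chi^*)$ almost everywhere.*

**(c)** *There are smooth admissible $J$-valued strategies, all with initial capital $y^*$, such that*

$$Y^n_T-h(S_T+I^n_T)\to0\quad\text{and}\quad Y^n_T\to Y_T^*\qquad\text{in }L^1.$$

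**(d)** *If admissible $J$-valued strategies with capitals $y_n$ satisfy $E(h(S_T+I_T^n)-Y_T^n)^+\to0$, then $\liminf y_n\ge y^*$.*

For $x\in\mathbb R$ units, apply the theorem to $xh$ and $xJ$. For example, $x>0$ calls are replicated while holding between $0$ and $x$ shares.

Part (a) uses the idealized wealth (3), as does the BSDE in [14]. Part (c) is the statement for strategies that pay all trading costs.

Minimality is relative to $J$, and some position limit is necessary at this level of generality. Take $h=0$, $J=[0,n]$ and $EN_T<N_0$. Holding $n$ shares and hedging $N_T$ with $G$ gives $y^*\le nS_0+n^2(EN_T-N_0)$, which tends to $-\infty$.

## 3. An FBSDE with orthogonal coupling

Write $L^{\infty-}=\bigcap_{p<\infty}L^p$. Let $\mathcal H^p$ be the space of predictable processes with $\|(\int_0^T|z|^2dt)^{1/2}\|_p<\infty$.

Let $b_t(z),f_t(z)\in\mathbb R$ and $c_t(z)\in\mathbb R^d$ be predictable, bounded and uniformly Lipschitz in $z\in\mathbb R$. Let $\xi(i)$ be $\mathcal F_T$-measurable and $L$-Lipschitz in $i\in\mathbb R$, with $\xi(0)\in L^{\infty-}$.

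A *control* is a triple $(y,z,z')$, with $(z,z')$ predictable and a.s. square integrable in time. It defines

$$\begin{aligned}dI&=b(z)\,dt+c(z)\cdot dB',&I_0&=0,\\ dY&=-f(z)\,dt+z\,dB^1+z'\cdot dB',&Y_0&=y.\end{aligned}\tag{4}$$

Its *residual* is $\mathrm{Res}=Y_T-\xi(I_T)$. It is *regular* if $(z,z')\in\mathcal H^p$ for all $p<\infty$. Each moment of $\sup|I|$ is bounded uniformly over all controls.

**Theorem 2.** *Exactly one control with $(z,z')\in\mathcal H^2$ has zero residual, and it is regular. There is no restriction on $T$ or on the Lipschitz constants.*

### 3.1 Standard facts

Put $\|\theta\|_{\rm bmo}^2=\sup_\tau\|E[\int_\tau^T|\theta|^2dt\mid\mathcal F_\tau]\|_\infty$.

**(F1)** [11, Chapters 2–3]. If $\|\theta\|_{\rm bmo}\le C$, then $\mathcal E(\int\theta\cdot dB)_T$ is the density of a probability $Q^\theta\sim Q$. There are finite $p_0,C'$, depending only on $C$, such that

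$$E^\theta|\eta|\le C'\|\eta\|_{L^{p_0}(Q)},\qquad E|\eta|\le C'\|\eta\|_{L^{p_0}(Q^\theta)}.$$

The bmo norms under the two measures are equivalent, with constants depending only on $C$. Also, $\|\theta\|^2_{\rm bmo}\le\frac12$ implies $E\exp\int_0^T|\theta|^2dt\le2$.

**(F2)** [12]. A scalar BSDE with bounded terminal value, whose driver is continuous in $(w,K)$ and bounded by $C(1+|K|^2)$, has a solution with $w$ bounded and $K\in\mathcal H^2$.

**(F3)** [4]. For $q>1$, a Lipschitz BSDE with $L^q$ data has a unique solution with $\sup|Y|\in L^q$, and its integrand lies in $\mathcal H^q$. In these norms the solution depends Lipschitz-continuously on the terminal value in $L^q$ and on additive perturbations of the driver in $\mathcal H^q$.

**(F4)** [9]. If $\mathcal R$ is a nonempty closed subset of a Banach space, some $\rho\in\mathcal R$ satisfies $\|\rho'\|\ge\|\rho\|-\frac12\|\rho'-\rho\|$ for all $\rho'\in\mathcal R$.

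### 3.2 The linear system

Let $\alpha,\beta,\gamma$ be bounded and predictable. Consider

$$dj=x(\beta\,dt+\gamma\cdot dB'),\quad j_0=0,\qquad dv=-\alpha x\,dt+x\,dB^1+x'\cdot dB'.\tag{5}$$

The next lemma adapts the characteristic BSDE of [13]. Because $j$ has no $dB^1$ term, the singular denominator of that equation is absent.

**Lemma 3.** *Let $a$ be $\mathcal F_T$-measurable with $|a|\le L$. There are $w$ and $K=(K^1,K')$ such that, with $\theta=\alpha+\beta w+\gamma\cdot K'$,*

$$dw=K^1(dB^1-\theta\,dt)+K'\cdot dB',\qquad w_T=a,\qquad |w|\le L.\tag{6}$$

*If $\alpha,\beta,\gamma$ are bounded by $C$ on $[0,\tau]$, the bmo norms of $K1_{[0,\tau]}$ and $\theta1_{[0,\tau]}$ are bounded in terms of $C,L,T$ only.*

*Let $\tilde Q$ have density $\mathcal E(\int\theta\,dB^1)_T$, and put $\tilde B^1=B^1-\int\theta\,dt$. Then $(\tilde B^1,B')$ is a $\tilde Q$-Brownian motion, and*

$$\tilde E\int_0^T|K|^2dt\le L^2.\tag{7}$$

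*Given the first equation of (5), the second is equivalent to the following equation for $R=v-wj$:*

$$dR=r^1d\tilde B^1+r'\cdot dB',\qquad r^1=x-jK^1,\quad r'=x'-wx\gamma-jK'.\tag{8}$$

*Proof.* In the definition of $\theta$, first replace $w$ by its projection on $[-L,L]$. Then (F2) gives a bounded solution.

On $[0,\tau]$ we have $|K^1\theta|\le C_1(1+|K|^2)$ with $C_1=C_1(C,L)$. For $k=2C_1+2$, the drift of $e^{kw}$ there is at least $ke^{kw}(|K|^2-C_1)$. Taking conditional expectations bounds $\|K1_{[0,\tau]}\|_{\rm bmo}$ in terms of $C_1$, $T$ and $\|w\|_\infty$.

With $\tau=T$, (F1) shows that $\tilde Q$ is a probability. Under it, $w$ is a bounded martingale. This gives $|w|\le L$ and (7). Hence the projection is inactive and the constants depend only on $C,L,T$.

Finally,

$$d(wj)=x(\beta w+\gamma\cdot K')\,dt+jK^1d\tilde B^1+(wx\gamma+jK')\cdot dB',$$

which gives (8). ∎

**Lemma 4.** *Consider a sequence of systems as in Lemma 3, with the same $L$ and with coefficients uniformly bounded on a fixed stochastic interval $[0,\tau]$. Suppose that $\tilde Q(\sup_{t\le\tau}|R_t|>\epsilon)\to0$ for each $\epsilon>0$. Then $\int_0^\tau(x^2+|x'|^2)\,dt\to0$ in $Q$-probability.*

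*Proof.* Stopping $R$ when it leaves $[-\epsilon,\epsilon]$ gives

$$\tilde Q\Big(\int_0^\tau|r|^2dt>\delta\Big)\le\tilde Q\Big(\sup_{t\le\tau}|R_t|>\epsilon\Big)+\frac{\epsilon^2}{\delta}.$$

By (F1) on $\mathcal F_\tau$, it follows that $\int_0^\tau|r|^2dt\to0$ in $Q$-probability. Also, $E\int_0^\tau|K|^2dt$ is bounded along the sequence.

By (8),

$$dj=(jK^1+r^1)(\beta\,dt+\gamma\cdot dB').\tag{9}$$

Hence, for a fixed constant $C$, the process

$$j^2\exp\Big(-C\int(1+|K|^2)\,dt\Big)-C\int|r|^2dt$$

is a local supermartingale on $[0,\tau]$. Let $\rho$ be the minimum of $\tau$ and the first time that $\int|K|^2dt$ reaches $k$ or $\int|r|^2dt$ reaches $\delta$. Then

$$Q\Big(\sup_{t\le\rho}|j_t|\ge\epsilon\Big)\le C\delta e^{C(T+k)}\epsilon^{-2}.$$

Pass to the limit along the sequence, then let $\delta\to0$, and then $k\to\infty$. This gives $\sup_{t\le\tau}|j_t|\to0$ in probability. The formulas for $r^1$ and $r'$ in (8) finish the proof. ∎

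The following estimate is of the type studied in [8].

**Lemma 5.** *If $K^1$ and $r^1$ have finite bmo norm, the solution of (9) with $j_0=0$ satisfies $\sup|j|\in L^q$ for some $q>1$.*

*Proof.* For $1<q\le2$, put $\varphi(s)=(q-1)^{-1}+(1+s^2)^{q/2}$. Differentiation gives

$$|\varphi'(s)|\sqrt{1+s^2}\le2\varphi(s),\qquad \varphi''(s)(1+s^2)\le2(q-1)\varphi(s).$$

Let $u=(|K^1|^2+|r^1|^2)^{1/2}$, so that $|jK^1+r^1|\le u\sqrt{1+j^2}$. By Itô's formula, $d\varphi(j)=\varphi(j)(m\,dt+n\cdot dB')$, where

$$|n|\le Cu,\qquad m\le Cu+C(q-1)u^2\le C_q+2C(q-1)u^2,$$

and $C$ does not depend on $q$.

Change measure by $\mathcal E(\int n\cdot dB')$. By (F1), the bmo norm of $u$ under the new measure is bounded independently of $q$. For $q$ close to $1$, the exponential bound in (F1) gives $E\varphi(j_\tau)\le2\varphi(0)e^{C_qT}$ for every stopping time $\tau$. Thus $Q(\sup|j|\ge k)=O(k^{-q})$. Decreasing $q$ proves the claim. ∎

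### 3.3 Comparing two controls

Take a regular control and a second, barred, control. Their differences

$$(j,v,x,x')=(\bar I-I,\ \bar Y-Y,\ \bar z-z,\ \bar z'-z')$$

satisfy (5), with $\alpha,\beta,\gamma$ the difference quotients of $f,b,c$. Let $a$ be the difference quotient of $\xi$ between $I_T$ and $\bar I_T$. We use the convention $0/0=0$. Lemma 3 gives a $\tilde Q$-local martingale $R$ with

$$R_0=\bar y-y,\qquad R_T=\overline{\mathrm{Res}}-\mathrm{Res}.\tag{10}$$

By (F1), variables in $L^{\infty-}$ are $\tilde Q$-integrable. Therefore:

> **Comparison.** If $\sup\bar Y^-\in L^{\infty-}$, then $R$ is a $\tilde Q$-supermartingale. If both controls are regular, it is a $\tilde Q$-martingale.

**Remark 6.** Let $\bar B^1=B^1+\int\phi\,dt$ with $\phi$ bounded and predictable, and let $\bar Q$ be the Girsanov measure making $(\bar B^1,B')$ a Brownian motion. Lemma 3 and the comparison hold for this Brownian motion under $\bar Q$, in the filtration $\mathbb F$, with constants independent of $\phi$. Indeed, existence for (6) follows by rewriting it in terms of $B$, which replaces $\alpha$ by $\alpha-\phi$. All estimates are then made under $\bar Q$.

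### 3.4 Proof of Theorem 2

**Step 1: closure and uniqueness.** *If regular controls have residuals tending to $0$ in every $L^p$, they converge to a regular control with zero residual.*

The variables

$$y^n+\int_0^T(z^n,z'^n)\cdot dB=\mathrm{Res}^n+\xi(I^n_T)+\int_0^Tf(z^n)\,dt$$

are bounded in every $L^p$. So the controls are bounded in every $\mathbb R\times\mathcal H^p$.

Compare the $n$th and $m$th controls. By (10) and (F1), $\tilde E|R_T|\to0$ as $n,m\to\infty$. Thus $(y^n)$ is Cauchy. Doob's inequality and Lemma 4 show that $(z^n,z'^n)$ is Cauchy in probability in $L^2(dt)$, and hence in every $\mathcal H^p$. The residual passes to the limit.

An $\mathcal H^2$ control with zero residual is regular, by the displayed identity. Applying the closure statement to a sequence alternating between two such controls proves uniqueness.

**Step 2: existence for smooth data.** Assume that $b,c,f,\xi$ are $C^1$ in the space variable and that $\xi$ is bounded. We use a closed-range argument in the spirit of the normal solvability theory of Pokhozhaev and Browder [6].

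Choose a bounded $C^1$ function $\kappa$, with $|\kappa'|\le1$, that is the identity on the range of $\xi$. For $u\in L^1(\mathcal F_T)$, solve the backward equation in (4) with $Y_T=\kappa(u)$. This gives a regular control and its forward process $I$. Define

$$F:L^1\to L^1,\qquad F(u)=u-\xi(I_T).$$

A zero of $F$ gives a control with zero residual.

*The range of $F$ is closed.* Suppose $\rho_n=F(u_n)\to\rho$ in $L^1$. Relative to the terminal function $\kappa(\xi(\cdot)+\rho)$, the control associated with $u_n$ has residual

$$\kappa(\xi(I_T^n)+\rho_n)-\kappa(\xi(I_T^n)+\rho).$$

This is uniformly bounded and tends to $0$ in probability. Step 1, applied to that terminal function, gives a regular control with $Y_T=\kappa(\xi(I_T)+\rho)$. Then $u=\xi(I_T)+\rho$ satisfies $F(u)=\rho$.

*Every bounded direction is tangent to the range.* Fix $u\in L^1$, its control, and $\phi\in L^\infty$. Apply Lemma 3 with

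$$\alpha=\partial_zf(z),\quad\beta=\partial_zb(z),\quad\gamma=\partial_zc(z),\quad a=\kappa'(u)\xi'(I_T).$$

Put $R_t=\tilde E[\kappa'(u)\phi\mid\mathcal F_t]$. Predictable representation is preserved by equivalent changes of measure, so $dR=r^1d\tilde B^1+r'\cdot dB'$. Since $R$ is bounded, $r$ has finite bmo norm under $\tilde Q$, and hence under $Q$.

Solve (9) with $j_0=0$, define $x,x'$ by (8), and put $v=R+wj$. Then (5) holds. By Lemma 5 and (F3), there is $q>1$ with $\sup|j|,\sup|v|\in L^q$ and $(x,x')\in\mathcal H^q$. Moreover,

$$v_T=\kappa'(u)\dot u,\qquad\text{where }\dot u=\phi+\xi'(I_T)j_T\in L^q.$$

Dominated convergence gives

$$\kappa(u+\epsilon\dot u)-(Y_T+\epsilon v_T)=o(\epsilon)\ \text{ in }L^q,\qquad f(z+\epsilon x)-f(z)-\epsilon\alpha x=o(\epsilon)\ \text{ in }\mathcal H^q.$$

By (F3), the control associated with $u+\epsilon\dot u$ has $z^\epsilon=z+\epsilon x+o(\epsilon)$ in $\mathcal H^q$. Dominated convergence and the Burkholder–Davis–Gundy inequality then give $I^\epsilon_T=I_T+\epsilon j_T+o(\epsilon)$ in $L^q$. Therefore

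$$F(u+\epsilon\dot u)=F(u)+\epsilon\phi+o(\epsilon)\quad\text{in }L^1.\tag{11}$$

*The range contains zero.* Take $\rho=F(u)$ as in (F4). If $\rho\neq0$, choose a bounded $\phi$ with $\|\phi+\rho\|_1\le\frac14\|\rho\|_1$. The point $\rho'$ given by (11) satisfies

$$\|\rho'\|_1\le(1-\tfrac34\epsilon)\|\rho\|_1+o(\epsilon),\qquad\|\rho'-\rho\|_1\le\tfrac54\epsilon\|\rho\|_1+o(\epsilon).$$

Since $\frac34>\frac58$, this contradicts (F4) for small $\epsilon>0$.

**Step 3: general data.** Mollify $b$, $c$, $f$ and $(-n)\vee\xi\wedge n$ at scale $1/n$. The first three approximations converge uniformly, and $|\xi_n-\xi|\le(L+\xi^2)/n$. Step 2 gives a regular solution of each approximate system.

Insert these controls into the original system. This changes $I_T$ and $Y_T$ by amounts tending to $0$ in every $L^p$. Since the moments of $I_T$ are uniformly bounded, the residuals tend to $0$ in every $L^p$. Step 1 completes the proof. ∎

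## 4. The cheapest hedge in a clipped market

Let $\pi$ be the projection onto $J$, and put $\ell=\max(|\ell_-|,\ell_+)$. In this section and the next, $X$ is unrestricted, but only $p=\pi(X)$ causes impact:

$$Y=y+\Pi-\int p^2dN,\qquad I=-2\int p\,dN.\tag{12}$$

Here $\Pi$ is as in (3). For $J$-valued strategies, (12) and (3) agree.

### 4.1 Two barriers

Define the continuous $\mathbb G$-adapted processes

$$D_t=E\Big[\int_t^T|\mu|\,ds\,\Big|\,\mathcal G_t\Big],\quad H_t=E\Big[\int_t^T|\zeta|^2ds\,\Big|\,\mathcal G_t\Big],\quad\Lambda_t=\frac{E[\mathcal E(\int\nu\cdot dB')_T\mid\mathcal G_t]}{\mathcal E(\int\nu\cdot dB')_t}.$$

By independence, $\mathcal G_t$ can be replaced by $\mathcal F_t$ here. We have $0<\Lambda\le1$. Conditioning first on $\mathcal F_t\vee\mathcal G_T$ gives $E[S_T\mid\mathcal F_t]=\Lambda_tS_t$.

The local martingale $\Lambda S-\int\Lambda\,dS$ has zero bracket with $B^1$. Up to its initial value, it is therefore an integral with respect to $G$.

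**Lower barrier.** Set

$$g_t(s,i)=h(0)+\ell_-\Lambda_ts-\ell\sqrt{i^2+4\ell^2H_t}-3\ell^2D_t.$$

This function is $\ell$-Lipschitz in $i$, its slope in $s$ lies in $J$, and $g_T(s,i)\le h(s+i)$ for $s\ge0$. For every strategy,

$$g_t(S_t,I_t)+\int_0^tp^2dN\quad\text{is a submartingale of class (D).}\tag{13}$$

To see this, let $t\le u$. The triangle inequality, Jensen's inequality and the Itô isometry give

$$E\Big[\sqrt{I_u^2+4\ell^2H_u}\,\Big|\,\mathcal F_t\Big]\le\sqrt{I_t^2+4\ell^2H_t}+2\ell\,E\Big[\int_t^u|\mu|\,ds\,\Big|\,\mathcal F_t\Big].$$

Also $p^2\mu\ge-\ell^2|\mu|$. The term $-3\ell^2D$ compensates for both losses. The class (D) property follows from (2).

**Upper barrier.** Set

$$g^{\rm up}_t(i)=h(i)+\ell_+\Lambda_tS_t+2\ell^2\sqrt{H_t}+3\ell^2D_t.$$

Any strategy can be continued from a fixed time $t$, with martingale gains, so that

$$Y_T-h(S_T+I_T)\ge Y_t-g_t^{\rm up}(I_t).\tag{14}$$

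To do so, hold $X=\ell_+\Lambda\in J$ after $t$. The variable $\Upsilon=\ell|I_T-I_t|+\int_t^TX^2dN$ lies in $L^2(\mathcal G_T)$, and $E[\Upsilon\mid\mathcal F_t]\le2\ell^2\sqrt{H_t}+3\ell^2D_t$. By martingale representation in $\mathbb G$, we can choose $\chi$ so that

$$\Pi_T-\Pi_t=\ell_+(S_T-\Lambda_tS_t)+\Upsilon-E[\Upsilon\mid\mathcal F_t].$$

Now (14) follows from $h(S_T+I_T)\le h(I_t)+\ell_+S_T+\ell|I_T-I_t|$. Taking $t=0$ shows that an admissible superhedge exists.

### 4.2 Localization

Put

$$\Theta=S+S^{-1}+\sigma+\sigma^{-1}+|\nu|+|\mu|+|\zeta|+|\psi|+D+H,\qquad\tau_m=T\wedge\inf\{t:\Theta_t\ge m\},$$

for integers $m>\Theta_0$. Almost surely, $\tau_m=T$ for all large $m$.

Strategies correspond bijectively to controls through

$$z=\sigma SX,\qquad z'=XS\nu+\psi^\top\chi-\pi(X)^2\zeta.$$

Stopping a strategy means setting $(X,\chi)=0$ afterwards. For strategies stopped at $\tau_m$, (12) is the system (4) with

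$$(b,c,f)=1_{[0,\tau_m]}\,(-2\mu p,\,-2\zeta p,\,\mu p^2),\qquad p=\pi\big(z/(\sigma S)\big).$$

Give this *$m$th system* the terminal function

$$\xi^m(i)=h(S_T+i)\,1_{\{\tau_m=T\}}+g_{\tau_m}(S_{\tau_m},i)\,1_{\{\tau_m<T\}}.$$

Theorem 2 applies with $L=\ell$. Denote its solution by the superscript $m$. Since $Y^m+\int\pi(X^m)^2dN$ is a martingale, (13) gives

$$Y^m_t\ge g_t(S_t,I_t^m)\quad\text{on }[0,\tau_m].\tag{15}$$

By (13), every admissible superhedge also satisfies $Y\ge g(S,I)$, on all of $[0,T]$.

Now take either an admissible superhedge or the $n$th solution with $n\ge m$, and call its capital $\bar y$. Stop it at $\tau_m$. In the $m$th system it has nonnegative residual, and $\sup\bar Y^-\in L^{\infty-}$. Comparison with the $m$th solution gives a nonnegative supermartingale $R$. Hence

$$\bar y\ge y^m,\qquad\tilde Q(\sup R>\epsilon)\le(\bar y-y^m)/\epsilon.\tag{16}$$

### 4.3 Passing to the limit

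By (16), $y^m$ increases to a finite limit $y^*$, and every admissible superhedge costs at least $y^*$.

Fix $m_0$. On $[0,\tau_{m_0}]$, the difference quotients in these comparisons are bounded independently of $n\ge m\ge m_0$. By (16) and Lemma 4, $(z^m,z'^m)$ is Cauchy in probability in $L^2([0,\tau_{m_0}])$. Since $Q(\tau_{m_0}=T)\to1$, it converges in probability in $L^2([0,T])$.

Let $(y^*,X^*,\chi^*)$ be the limit strategy. Then $Y^m\to Y^*$ and $I^m\to I^*$ uniformly in probability. Consequently

$$Y_T^*=h(S_T+I_T^*),\qquad Y^*\ge g(S,I^*).\tag{17}$$

The local martingale $\Pi^*$ is thus bounded below by a process of class (D), so the strategy is admissible.

If an admissible superhedge has capital $y^*$, then (16) and Lemma 4 show that the $m$th solutions also converge to it. It therefore equals $(y^*,X^*,\chi^*)$.

Finally, $Y_t^*\le g_t^{\rm up}(I_t^*)$ for each $t$. Otherwise, switch to the continuation (14) on the event where this fails. That gives an admissible superhedge with capital $y^*$ and a surplus that is positive with positive probability, contradicting uniqueness and (17). So $Y^*$ lies between two continuous processes of class (D), and $\Pi^*$ is a martingale.

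Parts (a) and (b) of Theorem 1 will follow once we show that $X^*\in J$.

## 5. The clipping is inactive

We show that any excursion of $X^*$ outside $J$ would yield a cheaper hedge after a change of the stock's drift. Drift changes are a familiar tool for frictionless portfolio constraints; compare [5].

Drop the stars, and put $p=\pi(X)$ and $\varsigma=\sigma\wedge1$. Suppose that $X>\ell_+$ on a set of positive $dt\otimes dQ$-measure. Define

$$\Xi_t=\int_0^t\varsigma S(X-\ell_+)^+ds.$$

Choose $m_0$ and $c_0>0$ such that the event $\Omega_0=\{\tau_{m_0}=T,\ \Xi_T\ge c_0\}$ has $Q(\Omega_0)\ge2c_0$.

**Step 1: a copy of the market.** For $k\ge1$ and $\epsilon>0$, solve pathwise the linear equation

$$\dot A=\varsigma\big(\epsilon1_{\{X>\ell_+\}}-kA1_{\{X\le\ell_+\}}\big),\qquad A_0=0.$$

Then $0\le A\le\epsilon T$ and $k\int_0^T\varsigma A1_{\{X\le\ell_+\}}dt\le\epsilon T$. Hence

$$\int_0^T\varsigma A^21_{\{X\le\ell_+\}}\,dt\le\epsilon^2T^2/k.\tag{18}$$

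Put $\bar S=e^AS$ and $\bar B^1=B^1+\int\dot A/\sigma\,dt$. Since $|\dot A/\sigma|\le\epsilon(1+kT)$, Girsanov's theorem gives $\bar Q\sim Q$ under which $\bar B=(\bar B^1,B')$ is a Brownian motion. For fixed $k$, $\bar Q\to Q$ in total variation as $\epsilon\to0$. Choose $\epsilon=\epsilon(k)$ so small that $e^{\epsilon T}<2$ and $\bar Q(\Omega_0)\ge c_0$.

We have $d\bar S=\bar S(\sigma\,d\bar B^1+\nu\cdot dB')$, and all coefficients are functionals of $B'$. Thus $\bar S$ is the same functional of $\bar B$ as $S$ is of $B$. Substituting $\bar B$ for $B$ in §4.2 gives stopping times $\bar\tau_m$ and a barred $m$th system. That system has a regular solution with the same initial capital $y^m$.

**Step 2: a competitor in the copy.** Start with $y^*$, keep $\chi$, and hold

$$\bar X=p+e^{-A}(X-p)$$

shares of $\bar S$. Since $\pi(\bar X)=p$, the impact process is still $I$. Using $dS=e^{-A}d\bar S-S\,dA$, we find that the wealth is

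$$\bar Y=Y+\ell_+(\bar S-S)+\Delta+\int(X-\ell_+)S\dot A\,dt,\qquad\Delta=\int(p-\ell_+)(1-e^{-A})\,d\bar S.$$

By the definition of $A$, the $dt$-integral is at least $\epsilon\Xi$. Moreover $\bar S\ge S$, and the slopes in $s$ of $h(s+i)$ and $g_t(s,i)$ are at most $\ell_+$. So (17) yields

$$\bar Y\ge g(\bar S,I)+\Delta+\epsilon\Xi,\qquad\bar Y_T\ge h(\bar S_T+I_T)+\Delta_T+\epsilon\Xi_T.$$

Stop this strategy at $\bar\tau_m$. Its residual is at least $\Delta_{\bar\tau_m}+\epsilon\Xi_{\bar\tau_m}$, and $\sup_{t\le\bar\tau_m}\bar Y_t^-\in L^{\infty-}(\bar Q)$. Comparison and Remark 6 give a measure $\tilde Q$ such that

$$y^*-y^m\ge\tilde E\Delta_{\bar\tau_m}+\epsilon\,\tilde E\,\Xi_{\bar\tau_m}.\tag{19}$$

**Step 3: the first term in (19) is small.** The difference quotients of the barred system satisfy

$$\sigma\bar S|\alpha|\le2\ell|\mu|,\qquad\sigma\bar S|\beta|\le2|\mu|,\qquad\sigma\bar S|\gamma|\le2|\zeta|.$$

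The $\tilde Q$-drift of $\bar S$ therefore obeys

$$|\sigma\bar S\theta|\le4\ell|\mu|+2|\zeta||K|.$$

The integrand of $\Delta$ is bounded in absolute value by $2\ell A1_{\{X\le\ell_+\}}$. The $\tilde Q$-martingale part of $\Delta$, stopped at $\bar\tau_m$, has a bounded integrand and hence mean zero. Put $\eta=\mu^2+|\zeta|^2$. By (7) and the Cauchy–Schwarz inequality,

$$|\tilde E\Delta_{\bar\tau_m}|\le C\Big(\tilde E\int_0^T\eta A^21_{\{X\le\ell_+\}}\,dt\Big)^{1/2},\qquad C=C(\ell,T).$$

Split the integral according to whether $\eta\le\sqrt k\,\varsigma$. Use (18) on the first part and $A\le\epsilon T$ on the second. Since $B'$ is still a Brownian motion under $\tilde Q$, the law of $(\eta,\varsigma)$ is the same as under $Q$. Thus

$$|\tilde E\Delta_{\bar\tau_m}|\le\epsilon\delta_k,\qquad\delta_k=CT\Big(k^{-1/2}+E\int_0^T\eta1_{\{\eta>\sqrt k\,\varsigma\}}\,dt\Big)^{1/2}.$$

The number $\delta_k$ does not depend on $m$ or $\epsilon$. By (2), $\delta_k\to0$.

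**Step 4: the second term in (19) is not small.** Let $m\ge2m_0$. Because $e^{\epsilon T}<2$, we have $\bar\tau_{2m_0}=T$ on $\Omega_0$. In particular, $\Omega_0\in\mathcal F_{\bar\tau_{2m_0}}$.

By Lemma 3 and Remark 6, the $\bar Q$-bmo norm of $\theta1_{[0,\bar\tau_{2m_0}]}$ is bounded in terms of $m_0,\ell,T$ only. Since $\bar Q(\Omega_0)\ge c_0$, (F1) gives $\tilde Q(\Omega_0)\ge c_1>0$, with $c_1$ independent of $k$, $\epsilon$ and $m$. Now (19) implies

$$y^*-y^m\ge\epsilon\,(c_0c_1-\delta_k).$$

Fix $k$ with $\delta_k<c_0c_1$, take $\epsilon=\epsilon(k)$, and let $m\to\infty$. This contradicts $y^m\to y^*$. Hence $X\le\ell_+$.

**The lower bound.** Use instead

$$\dot A=\varsigma\big(-\epsilon1_{\{X<\ell_-\}}-kA1_{\{X\ge\ell_-\}}\big),\qquad\Xi=\int\varsigma S(\ell_--X)^+dt,$$

and replace $\ell_+$ by $\ell_-$ in Step 2. Now $-\epsilon T\le A\le0$ and $\bar S\le S$. Every function $\varphi$ with slopes in $J$ satisfies $\varphi(\bar S)\le\varphi(S)+\ell_-(\bar S-S)$. Also,

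$$(X-\ell_-)\dot A\ge\epsilon\varsigma(\ell_--X)^+,\qquad|1-e^{-A}|\le2|A|.$$

Steps 1–4 therefore apply with $\{X\ge\ell_-\}$ in place of $\{X\le\ell_+\}$, and give $X\ge\ell_-$.

This proves (a) and (b). ∎

## 6. Approximate replication

**Proof of (c).** Approximation by continuous finite-variation strategies goes back to [1, 7]. We need a version that preserves $J$ and admissibility. For integers $n,k$ and $0<\delta<1/k$, put

$$\vartheta=\big(X^*,\ \chi^*1_{\{|\chi^*|\le k\}}\big)\,1_{[0,\tau_n\wedge(T-1/k)]},$$

$$\vartheta_t^\delta=\Big(1\wedge\big(n+1-\sup_{s\le t}\Theta_s\big)^+\Big)\,\frac1\delta\int_{(t-\delta)^+}^t\vartheta_s\,ds.$$

The strategy $(y^*,\vartheta^\delta)$ is smooth. It is $J$-valued because $J$ is convex and contains $0$. It is bounded and vanishes after $\tau_{n+1}$, so its gains form a square-integrable martingale.

We take three successive limits.

1. As $\delta\to0$, $\vartheta^\delta\to\vartheta$ boundedly and almost everywhere. The terminal gains converge in $L^2$.
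2. As $k\to\infty$, the terminal gains of $\vartheta$ converge in $L^2$ to $\Pi^*_{\tau_n}$. Here we use that $\Pi^*_{\cdot\wedge\tau_n}$ is square integrable, which follows from the two barriers for $Y^*$.
3. As $n\to\infty$, $\Pi^*_{\tau_n}\to\Pi^*_T$ in $L^1$, since $\Pi^*$ is a martingale.

A diagonal sequence thus has $\Pi^n_T\to\Pi^*_T$ in $L^1$, and $X^n\to X^*$ boundedly in measure. By (2), $\int_0^T X^ndN$ and $\int_0^T(X^n)^2dN$ converge in $L^2$ to the corresponding integrals of $X^*$. Hence $Y_T^n$ and $h(S_T+I^n_T)$ both converge to $Y_T^*$ in $L^1$. ∎

**Proof of (d).** Put $V^n_t=E[(h(S_T+I_T^n)-Y_T^n)^+\mid\mathcal F_t]$. By Doob's inequality, $\sup V^n\to0$ in probability. Admissibility and (13) give $Y^n\ge g(S,I^n)-V^n$.

Fix $m$, and take $n$ so large that $V_0^n<1$. Stop the $n$th strategy at the earlier of $\tau_m$ and the first time $V^n$ reaches $1$. For the stopped strategy, both $\sup(Y^n)^-$ and the negative part of its residual in the $m$th system are bounded in every $L^p$, uniformly in $n$.

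On $\{\sup V^n<1\}$, that residual is at least $-V^n_{\tau_m}$. Its negative part therefore tends to $0$ in every $L^p$. Comparison and (F1) give $\liminf y_n\ge y^m$. Letting $m\to\infty$ completes the proof of Theorem 1. ∎

## 7. The liquidity premium

Roch computes the first-order liquidity premium for his truncated surrogate problem [14, Proposition 4.3]. Theorem 1 gives it for the true problem, without truncation.

Let $y(x)$ be the price in Theorem 1 for $(xh,xJ)$. Define the frictionless delta $\hat X$ by requiring $\sigma S\hat X$ to be the $B^1$-integrand of the martingale $E[h(S_T)\mid\mathcal F_t]$.

**Corollary 7.** *As $x\to0$,*

$$y(x)=x\,Eh(S_T)+x^2\,E\Big[\int_0^T\hat X^2dN-2h'(S_T)\int_0^T\hat X\,dN\Big]+o(x^2).$$

*Proof.* For the optimal strategy, $X^x/x$ takes values in $J$, and

$$\frac{y(x)+\Pi_T^x}{x}=h(S_T+I_T^x)+x\int_0^T(X^x/x)^2dN.\tag{20}$$

By (2), the right side differs from $h(S_T)$ by $O(|x|)$ in $L^2$. The Itô isometry gives $X^x/x\to\hat X$ in measure. By boundedness and (2), $I_T^x/x\to-2\int_0^T\hat X\,dN$ and $\int_0^T(X^x/x)^2dN\to\int_0^T\hat X^2dN$ in $L^2$.

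Given $\mathcal G_T$, the variable $S_T$ is nondegenerate lognormal. So $h$ is almost surely differentiable at $S_T$. Taking expectations in (20) and using dominated convergence gives the expansion. ∎
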